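\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\re}{Re}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\A}{\mathsf{A}}
\newcommand{\hilb}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CI}{\mathcal{C}^\infty}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ang}[1]{\langle #1\rangle}

\title[Forward mode solutions by a multiplier]{Forward mode solutions on a rotating cosmic string background by a single multiplier}
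\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a rotating cosmic string background, each angular mode of the
Klein--Gordon equation changes type and is singular at the string.
Morgan and Wunsch showed that it nevertheless has solutions whose
singularities travel forward in time. We give a short proof of their
theorem, based on one Morawetz multiplier. The solutions obtained are
defined, and square integrable, for all time.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of the theorem of Morgan and Wunsch
\cite{MW1} on forward solutions near a rotating cosmic string. The
background is the metric of Deser--Jackiw--'t Hooft \cite{DJH},
$$
g=-(dt-\A\,d\varphi)^2+dr^2+r^2\,d\varphi^2,\qquad \A\neq0,
$$
written in cylindrical coordinates on $\RR_t\times\RR^2$. On the $k$th
angular mode the Klein--Gordon operator is
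$$
L=\Box_k+m^2=\pa_t^2-\pa_r^2-\frac1r\pa_r+\frac{N^2}{r^2}+m^2,
\qquad N=k-i\A\pa_t .
$$
It is hyperbolic for $r>\abs{\A}$ and singular at $r=0$. For
$r<\abs{\A}$, where the metric has closed timelike curves, it is
elliptic.

Bachelot \cite{Ba} studied waves on related acausal spacetimes without
the singularity. For $L$, Morgan and Wunsch \cite{MW1} constructed
solutions of $Lu=f$ that are forward in the sense of wavefront sets.
They add a pseudodifferential absorbing term at large $r$, and combine
an elliptic estimate at the string with propagation estimates for the
absorbing operator. The result is an a priori estimate with a compact
error, which they handle by a Fredholm argument in the manner of
\cite{DH} together with unique continuation across $r=\abs{\A}$. Their
sequel \cite{MW2} treats all modes at once, using the b-calculus and
again complex absorption.

\emph{We show that integration by parts against one first-order
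multiplier gives an a priori estimate with no error term, and that the
theorem of \cite{MW1} follows directly from it.} (The precise statement
is in Section~\ref{section:function}.) The point is to regard
$N^2/r^2$ as a potential rather than as part of the principal symbol.
It is nonnegative and decreasing in $r$, so the multiplier $r\pa_r$
produces a term of good sign, whatever the type of the equation. We
switch this potential off at large $r$. What remains there is
$\pa_t^2-\pa_r^2$, and the outgoing condition is just
$(\pa_t+\pa_r)u=0$. No absorbing operator, separate estimate at the
string, compactness argument or unique continuation is needed.
Microlocal analysis enters only after the solution has been built,
through the textbook regularity theorems for differential operators
with smooth coefficients.

The outline (alter the operator far away, solve by duality, then follow
the rays) is that of \cite{MW1}, and the tools are classical.
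Multipliers that combine a dilation, a time derivative and a constant
go back to Morawetz; see \cite{ML}, and see \cite{MS,BM} for their use
with impedance boundary conditions, which is the model for our
identity. Multiplier estimates for inverse-square potentials appear in
\cite{BPST}. Solving equations of mixed type by a multiplier and duality
is the method of Friedrichs \cite{Fr}; see also \cite{LMP}. Our
contribution is the observation that these tools apply to $L$ down to
$r=0$ and select a forward solution.

\section{Function spaces and a Hardy inequality}\label{section:function}

We use the spaces of \cite{MW1}. Fix $k\in\ZZ$ and $m\in\RR$. A
subscript $k$ indicates functions or distributions annihilated by
$\pa_\varphi-ik$. Test functions are supported in $r>0$, and equations
and wavefront sets are understood over $r>0$. Pairings are
conjugate-linear in the second slot.

\begin{definition}
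The space $\hilb^1_k$ is the completion of the test functions of mode
$k$ in the norm
$$
\norm{\phi}_{\hilb^1_k}^2=\norm{\phi}^2+\norm{\pa_t\phi}^2
+\norm{\pa_r\phi}^2+\norm{r^{-1}N\phi}^2,
$$
where $\norm{\cdot}$ is the $L^2$ norm. Its dual with respect to the
$L^2$ pairing is $\hilb^{-1}_k$.
\end{definition}

Let $(\lambda,\xi,\eta)$ be dual to $(t,r,\varphi)$, and let
$$
\Sigma=\{\xi^2=(1-\A^2/r^2)\lambda^2,\ \eta=0,\ \lambda\neq0\}
$$
be the joint characteristic set of $L$ and $\pa_\varphi-ik$. The
\emph{backward ray} from $q\in\Sigma$ is the part of the
bicharacteristic of $L$ through $q$ on which $t\le t(q)$. The forward
flowout
$$
\Gamma=\Phi_+(\WF f\cap\Sigma)
$$
is the set of $q\in\Sigma$ whose backward ray meets $\WF f$.

\begin{definition}
Let $U\subset\{r>0\}$ be open and rotation invariant. A \emph{forward
solution on $U$} is a function $u\in L^2_k(U)$ such that $Lu=f$ in the
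sense of distributions on $U$ and $\WF u\setminus\WF f\subset\Gamma$.
\end{definition}

\begin{maintheorem}
Let $R_0>0$, $R>\max\{R_0,\abs{\A}\}$ and $\Omega=\{0<r<R\}$. Let
$f\in\hilb_k^{-1}$ with $\supp f\subset\{r<R_0\}$.
\begin{enumerate}
\item There is a forward solution $u$ on $\Omega$, depending linearly
on $f$, with $\norm{u}_{L^2(\Omega)}\le C\norm{f}_{\hilb_k^{-1}}$. The
constant depends only on $m$, $R_0$ and $R$.
\item If $f\in L^2_k$, then $u\in H^1_{\loc}(\Omega)$.
\item Two forward solutions on $\Omega$ differ by an element of
$L^2_k\cap\CI(\Omega)$. More generally, the difference of two forward
solutions on $U$ is smooth on an open set $U'\subset U$ provided that
every backward ray starting over $U'$ reaches a point outside $\Gamma$
while still over $U$.
\end{enumerate}
\end{maintheorem}

The theorem of \cite{MW1} is this statement on an invariant compact set
$K\subset\RR^3$. To obtain it, take $R$ so large that $K\subset\{r<R\}$
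and restrict $u$ to $K$. Uniqueness on $K$ is proved in \cite{MW1} for
solutions that extend along the backward rays from $K$ to incoming
points beyond the support of $f$. That is (3) with
$U'=K^\circ\setminus\{r=0\}$. Some such proviso is necessary; see
Remark~\ref{remark:unique}.

From now on we work on the half-plane, identifying $\phi(t,r)$ with
$(2\pi r)^{-1/2}e^{ik\varphi}\phi(t,r)$. This identifies $L^2(dt\,dr)$
unitarily with $L^2_k$ and preserves Sobolev regularity locally in
$r>0$. Wavefront sets correspond by adjoining $\eta=0$ and an arbitrary
$\varphi$. The operator and the norm become
\begin{gather*}
L=\pa_t^2-\pa_r^2+r^{-2}\big(N^2-\tfrac14\big)+m^2,\\
\norm{\phi}_{\hilb^1_k}^2=\norm{\phi}^2+\norm{\phi_t}^2
+\norm{\phi_r-\phi/(2r)}^2+\norm{r^{-1}N\phi}^2 .
\end{gather*}

Fix a smooth nonincreasing function $\chi(r)$, equal to $1$ for $r\le R$
and to $0$ for $r\ge2R$. Put $b=3R$ and $S=\RR_t\times(0,b)_r$. Below,
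$L^2$ norms and inner products are taken over $S$, and $C$ denotes
constants depending only on $m$, $R_0$ and $R$. The negative potential
$-1/(4r^2)$ will be controlled by the following form of Hardy's
inequality.

\begin{lemma}\label{lemma:hardy}
For $\phi\in\CI_c(\RR\times(0,b])$, set
$$
Q(\phi)=\norm{\phi_r}^2+\int_S\Big(\frac{\chi'}{4r}-\frac{\chi}{4r^2}\Big)
\abs{\phi}^2\,dt\,dr .
$$
Then $\norm{\phi}^2\le4b^2Q(\phi)$ and
$\norm{\phi_r-\phi/(2r)}^2\le CQ(\phi)$.
\end{lemma}

\begin{proof}
Let
$$
a=\frac{1-\chi}4+\frac{r^2}{4b^2},\qquad h=\frac1{2r}-\frac ar .
$$
Then $h(b)=0$, and $0\le a\le\frac12$ on $(0,b]$. Using $a^2\le a$,
$$
h'+h^2=-\frac{a'}r+\frac{a^2-\frac14}{r^2}
\le\frac{\chi'}{4r}-\frac{\chi}{4r^2}-\frac1{4b^2}.
$$
Expanding the square and integrating by parts, we get
$$
\norm{\phi_r-h\phi}^2=\norm{\phi_r}^2+\int_S(h'+h^2)\abs{\phi}^2\,dt\,dr
\le Q(\phi)-\frac{\norm{\phi}^2}{4b^2}.
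$$
This gives the first inequality, and also the second because $a/r$ is
bounded.
\end{proof}

\section{Propagation of singularities}\label{section:propagation}

We quote two standard facts. Write $\WF^s$ for the $H^s$ wavefront set,
with $\WF^\infty=\WF$. Let $B$ be a differential operator of order
$\mu$ with smooth coefficients on an open subset of $\RR^n$, let $w$ be
a distribution there, and let $s\in\RR\cup\{\infty\}$.
\begin{itemize}
\item[(E)] $\WF^{s+\mu}w\subset\WF^s(Bw)\cup\Char B$
\cite[Theorem 18.1.31]{Ho}.
\item[(P)] If $B$ has real principal symbol, then a segment of a null
bicharacteristic that misses $\WF^s(Bw)$ either lies in
$\WF^{s+\mu-1}w$ or misses it \cite[Theorems 26.1.1 and 26.1.4]{Ho}.
\end{itemize}

We will solve $Pu=f$ on $S$, where
$$
P=\pa_t^2-\pa_r^2+V,\qquad
V=\chi(r)\Big(r^{-2}\big(N^2-\tfrac14\big)+m^2\Big).
$$
This is a formally self-adjoint differential operator. It equals $L$
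for $r\le R$ and $\pa_t^2-\pa_r^2$ for $r\ge2R$. Its principal symbol is
$$
p=\xi^2-c(r)\lambda^2,\qquad c=1-\A^2\chi/r^2 .
$$
Note that $c\le1$ and $c'\ge0$. On $\Char P$ we have $\lambda\ne0$ and
$r\ge\abs{\A}$. Since $\lambda$ is conserved, we may parametrize the
null bicharacteristics as integral curves of $(2\lambda)^{-1}H_p$.
They then satisfy
\begin{equation}\label{flow}
\dot t=-c,\qquad \dot r=\xi/\lambda,\qquad \dot r^2=c,\qquad
\ddot r=c'/2\ge0 .
\end{equation}
The same equations with $\chi\equiv1$ hold for $L$. In that case
$\ddot r>0$, so $c=\dot r^2$ vanishes at most once and $t$ is strictly
decreasing. Hence the backward rays are traced out by increasing the
parameter.

\begin{lemma}\label{lemma:rays}
Let $q\in\Sigma$ lie over $\Omega$. The solution of \eqref{flow}
starting at $q$ follows the backward ray from $q$ until it reaches
$r=R$. It then stays in $r\ge R$, and reaches a point with $2R<r<b$ and
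$\xi=\lambda$. Moreover, the backward ray from $q$ reaches a point
outside $\Gamma$ while still over $\Omega$.
\end{lemma}

\begin{proof}
While $r<R$ the flows of $P$ and $L$ agree, and
$\ddot r=\A^2/r^3\ge\A^2/R^3$. As $\abs{\dot r}\le1$, the curve reaches
$r=R$ at a finite parameter value, with $\dot r=\sqrt{c(R)}>0$. Since
$\dot r$ is nondecreasing, it continues outward into $2R<r<b$, where
$\xi/\lambda=\sqrt c=1$.

Just before the curve reaches $r=R$, we have $r>R_0$ and $\dot r>0$. By
convexity of $r$, the backward ray from such a point stays in $r>R_0$,
so it misses $\WF f$.
\end{proof}

\section{Proof of the Theorem}

An outgoing solution is dual to incoming test functions, so we set
$$
\T=\{\phi\in\CI_c(\RR\times(0,b]):\ \phi_r=\phi_t\text{ at }r=b\}.
$$
On $\T$ we use the norm
$$
\norm{\phi}_*^2=\norm{\phi}^2+\norm{\phi_t}^2
+\norm{\phi_r-\phi/(2r)}^2+\norm{\chi^{1/2}r^{-1}N\phi}^2 .
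$$

\begin{proposition}\label{prop:main}
For all $\phi\in\T$, $\norm{\phi}_*\le C\norm{P\phi}$.
\end{proposition}

\begin{proof}
For each $r$, $V$ is a symmetric operator in $t$ that commutes with
$\pa_t$, and $V=0$ at $r=b$. Write $V'$ for its derivative in $r$. Since
$\phi$ vanishes near $r=0$, integration by parts gives
\begin{align*}
2\re\ang{P\phi,r\phi_r}&=\norm{\phi_t}^2+\norm{\phi_r}^2
-\ang{(V+rV')\phi,\phi}
-b\int_{r=b}\big(\abs{\phi_t}^2+\abs{\phi_r}^2\big)\,dt,\\
\re\ang{P\phi,\phi_t}&=-\re\int_{r=b}\phi_r\overline{\phi_t}\,dt,\\
\re\ang{P\phi,\phi}&=-\norm{\phi_t}^2+\norm{\phi_r}^2+\ang{V\phi,\phi}
-\re\int_{r=b}\phi_r\overline{\phi}\,dt .
\end{align*}
Take the multiplier
$$
M=2r\pa_r-2b\pa_t+1-\delta,\qquad \delta=(1+8b^2m^2)^{-1}\in(0,1].
$$
The boundary terms from the first two lines combine to
$-b\int_{r=b}\abs{\phi_t-\phi_r}^2\,dt=0$. The one in the third line is
$-\frac12\int_{r=b}\pa_t\abs{\phi}^2\,dt=0$. Thus
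$$
\re\ang{P\phi,M\phi}=\delta\norm{\phi_t}^2+(2-\delta)\norm{\phi_r}^2
-\ang{(\delta V+rV')\phi,\phi}.
$$
Since $\chi'\le0$, $N^2\ge0$ and $2-\delta\ge1$, we have, as quadratic
forms,
\begin{align*}
-\delta V-rV'&=(2-\delta)\frac{\chi}{r^2}\Big(N^2-\frac14\Big)
-\delta m^2\chi+\frac{\chi'}{4r}-\chi'\Big(\frac{N^2}r+m^2r\Big)\\
&\ge(2-\delta)\Big(\frac{\chi N^2}{r^2}-\frac{\chi}{4r^2}
+\frac{\chi'}{4r}\Big)-\delta m^2 .
\end{align*}
By Lemma~\ref{lemma:hardy} and the choice of $\delta$,
$0\le\delta m^2\norm{\phi}^2\le\frac12Q(\phi)$. Therefore
$$
\re\ang{P\phi,M\phi}\ge\delta\norm{\phi_t}^2+\tfrac12Q(\phi)
+\norm{\chi^{1/2}r^{-1}N\phi}^2\ge C^{-1}\norm{\phi}_*^2,
$$
where the last step uses Lemma~\ref{lemma:hardy} again. Finally,
$$
M\phi=2r\big(\phi_r-\phi/(2r)\big)-2b\phi_t+(2-\delta)\phi,
$$
so $\norm{M\phi}\le C\norm{\phi}_*$, and Cauchy--Schwarz completes the
proof.
\end{proof}

We now construct $u$. Let $\zeta(r)$ be smooth, equal to $1$ near
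$[0,R_0]$ and supported in $r<R$. For $\phi\in\T$, the product
$\zeta\phi$ is a test function supported where $\chi=1$, so
$$
\abs{\ang{f,\zeta\phi}}\le\norm{f}_{\hilb_k^{-1}}\norm{\zeta\phi}_{\hilb^1_k}
\le C\norm{f}_{\hilb_k^{-1}}\norm{\phi}_*
\le C\norm{f}_{\hilb_k^{-1}}\norm{P\phi}.
$$
By the Riesz representation theorem there is a unique $u$ in the closure
of $P\T$ in $L^2(S)$ such that
\begin{equation}\label{weak}
\ang{u,P\phi}=\ang{f,\zeta\phi}\qquad\text{for all }\phi\in\T .
\end{equation}
It depends linearly on $f$, and $\norm{u}\le C\norm{f}_{\hilb_k^{-1}}$.
Taking $\phi\in\CI_c(S)$ and using $\zeta f=f$ shows that $Pu=f$ on $S$.
In particular $Lu=f$ on $\Omega$.

Next we claim that $u$ is outgoing:
\begin{equation}\label{outgoing}
(\pa_t+\pa_r)u=0\qquad\text{for }2R<r<b .
\end{equation}
Given $\psi\in\CI_c(\RR\times(2R,b))$, put
$$
\phi(t,r)=-\int_0^r\psi(t+r-\rho,\rho)\,d\rho .
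$$
Then $(\pa_t-\pa_r)\phi=\psi$, and $\phi=0$ for $r\le2R$. Hence
$\phi\in\T$, $\zeta\phi=0$ and $P\phi=(\pa_t+\pa_r)\psi$. So
\eqref{weak} reads $\ang{u,(\pa_t+\pa_r)\psi}=0$, which is
\eqref{outgoing}. Applying (E) to $\pa_t+\pa_r$, we conclude that
\begin{equation}\label{noincoming}
\WF u\cap\{2R<r<b,\ \xi=\lambda\}=\emptyset .
\end{equation}

To see that $u$ is forward, let $q$ lie over $\Omega$ with
$q\notin\WF f\cup\Gamma$. If $q\notin\Sigma$, then $q\notin\WF u$ by
(E). If $q\in\Sigma$, Lemma~\ref{lemma:rays} joins $q$ to a point of
$\{2R<r<b,\ \xi=\lambda\}$ by a null bicharacteristic of $P$. This curve
misses $\WF f$: in $r<R$ because $q\notin\Gamma$, and in $r\ge R$
because $f$ vanishes near that set. By \eqref{noincoming} and (P),
$q\notin\WF u$. This proves (1).

If $f\in L^2_k$, then $\WF^0f$ is empty. The same argument with $s=0$
then applies to every $q$ over $\Omega$ and gives $q\notin\WF^1u$. This
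proves (2).

Finally, let $w$ be the difference of two forward solutions on $U$.
Since $Lw=0$, (E) gives $\WF w\subset\Sigma$. Since
$\WF f\cap\Sigma\subset\Gamma$, the forward property then gives
$\WF w\subset\Gamma$. By (P), a backward ray starting in $\WF w$ stays
in $\WF w$, and hence in $\Gamma$, for as long as it stays over $U$. So
$w$ is smooth on any $U'$ as in (3). By Lemma~\ref{lemma:rays} we may
take $U'=\Omega$ when $U=\Omega$. \qed

\begin{remark}\label{remark:unique}
Uniqueness can fail for solutions given only on the interior of an
arbitrary $K$. Suppose $R_0>\abs{\A}$. Solving a local Cauchy problem
with nonsmooth data gives a nonsmooth $H^1$ solution $w$ of $Lw=0$ on a
small open subset of $\{\abs{\A}<r<R_0\}$. Let $\theta(t,r)$ be a cutoff
compactly supported in that set, equal to $1$ near a compact
neighborhood $K$ of a singular point of $w$. Then $f=L(\theta w)$ lies
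in $L^2$ and vanishes near $K$. Every backward ray leaves
$\supp\theta$, so $\theta w$ is a forward solution by (E) and (P). On
$K^\circ$ the zero function is also a forward solution, and the
difference is not smooth.
\end{remark}

\end{document}
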